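# CP-OFDM Is Optimal Beyond the Average Ranging Sidelobe: Convex Order, Variance and Peak Level Under QAM/PSK Constellations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among orthogonal waveforms carrying random QAM/PSK symbols, OFDM is known to minimize the expected integrated sidelobe level (ISL), with or without a cyclic prefix (CP). We ask: *Does OFDM remain optimal when the distribution of the sidelobes replaces their mean?* With CP, we prove that OFDM minimizes the integrated sidelobe and mainlobe level under every increasing convex cost, and its fluctuation under every convex cost. This holds for every block length and every PSK, square QAM and cross QAM constellation, and proves the periodic case of the variance conjecture of Liu et al. For the sidelobes alone, OFDM minimizes the variance of the ISL under square QAM, and its tail averages down to exponentially small probabilities. It also maximizes the probability of meeting any sidelobe mask, up to a vanishing error that cannot be omitted. Without CP, we determine exactly which kurtosis values make OFDM asymptotically optimal for the maximum sidelobe. It is optimal for PSK, and suboptimal for every square QAM with at least 16 points.

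## I. Introduction

An integrated sensing and communications (ISAC) transmitter that ranges with its own data payload produces a different auto-correlation function (ACF) in every block. A weak target is masked by the sidelobes of the block actually sent, so their fluctuations and peaks matter as well as their average.

The average is now well understood. Liu et al. [1] proved that, for constellations of kurtosis below 2, OFDM is the unique minimizer of the expected ISL of the periodic ACF (P-ACF), and minimizes the expected sidelobe at each lag. Pulse shaping was included in [2]. For the aperiodic ACF (A-ACF), local optimality was treated in [1] and global optimality was conjectured. Xiong et al. [3] proved that conjecture and found the optimum at each single lag. Li and Yuan [4] extended it to a cone of lag weights and treated unequal fourth moments. A large-sample comparison of Cramér–Rao bounds appears in [5].

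All these sidelobe theorems concern expected squared sidelobes. Two questions raised in [1] go further and, to our knowledge, have remained open. The first is the conjecture that OFDM globally minimizes the variance of the integrated sidelobe and mainlobe level (VISML) [1, Sec. V-B]. The second concerns the maximum sidelobe level (MSL) [1, Sec. II-C]. Our contributions are as follows.

- With CP, we strengthen the comparison of means in [1, Thm. 1] to a comparison in convex order, for every block length. This proves the VISML conjecture for the P-ACF, with uniqueness for QAM (Theorem 1).
- With the mainlobe removed, we prove optimality for the variance and for tail averages. For 16-QAM, OFDM minimizes every increasing convex cost of the ISL if and only if $N\ge5$ (Theorem 2).
- We prove that CP-OFDM is asymptotically optimal for every sidelobe mask, uniformly over all bases. This covers the whole distribution of the MSL (Theorem 3).
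- Without CP, we give a necessary and sufficient condition for first-order MSL optimality (Theorem 4). We also show that the VISML conjecture fails in its unrestricted form (Proposition 5).

The exact results come from conditioning on the empirical distribution, or type, of the symbol energies. That the type determines the ISL of CP-OFDM is also used in [6], for constellation shaping. Our Gaussian approximation adapts the methods of [8]–[10]. The MSL of random binary single-carrier (SC) sequences was determined in [7].

Sec. II gives the model. Secs. III and IV treat the P-ACF and the A-ACF. Sec. V contains numerical examples and Sec. VI concludes. The longer proofs are in the appendices.

*Notations:* Matrices and vectors are bold, $j=\sqrt{-1}$, and $\mathbf F_N$ is the unitary DFT matrix. The norm $\|\cdot\|_4$ and inequalities between vectors are entrywise. Logarithms are natural. Constants $C$ depend only on the constellation. Auxiliary notation introduced in a proof is local to that proof.

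## II. System Model

### A. ISAC Signal Model

The transmitted block is $\mathbf x=\mathbf U\mathbf s$, where $\mathbf U=[\mathbf u_1,\dots,\mathbf u_N]$ is unitary and $N\ge2$. The symbols $s_1,\dots,s_N$ are i.i.d. on a finite constellation.

**Assumption 1 (Unit Power, Sub-Gaussianity).** $\mathbb E|s|^2=1$ and $\mu_4=\mathbb E|s|^4<2$.

**Assumption 2 (Quarter-Turn Symmetry).** $js$ has the same law as $s$.

These hold for PSK of order divisible by four, square $L^2$-QAM with $L$ even, and cross $32n^2$-QAM. Assumption 2 is stronger than the condition $\mathbb Es=\mathbb Es^2=0$ of [1]. We write
$$X_p=|s_p|^2,\qquad v=\operatorname{Var}X_p=\mu_4-1,\qquad \kappa=2-\mu_4,$$
and let $a$ and $b$ be the smallest and largest values of $X_p$.

As in [1], $\mathbf U$ is an *OFDM basis* if $\mathbf W=\mathbf F_N\mathbf U$ is a permutation matrix up to phases. Since the rows of $\mathbf W$ are unit vectors,
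$$\delta=N-\|\mathbf W\|_4^4$$
is nonnegative and vanishes exactly for OFDM bases. We use the fourth-moment identity underlying [1]:
$$\mathbb E[(\mathbf s^H\mathbf A\mathbf s)(\mathbf s^H\mathbf B\mathbf s)]=\operatorname{tr}\mathbf A\operatorname{tr}\mathbf B+\operatorname{tr}(\mathbf A\mathbf B)-\kappa\sum_pA_{pp}B_{pp}.\tag{1}$$

### B. Sensing Performance Metrics

Let $\mathbf J_k$ have ones on its $k$th superdiagonal and zeros elsewhere. The A-ACF is $r_k=\mathbf x^H\mathbf J_k\mathbf x=r_{-k}^*$. The P-ACF is
$$\tilde r_k=\sum_{n=1}^N|[\mathbf W\mathbf s]_n|^2e^{j2\pi k(n-1)/N}.$$
Its integrated sidelobe and mainlobe level and its ISL are
$$T(\mathbf U)=\sum_{k=0}^{N-1}|\tilde r_k|^2=N\|\mathbf W\mathbf s\|_4^4,\qquad I(\mathbf U)=T(\mathbf U)-\|\mathbf s\|_2^4 .$$
The periodic VISML is $\operatorname{Var}T(\mathbf U)$. Every OFDM basis gives
$$T_0=N\sum_pX_p^2,\qquad I_0=N^2S^2,$$
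where $\bar X=\frac1N\sum_pX_p$ and $S^2=\frac1N\sum_p(X_p-\bar X)^2$.

The average of a random variable $Y$ over the worst fraction $\alpha$ of blocks is its conditional value at risk,
$$\operatorname{CVaR}_\alpha(Y)=\max\{\mathbb E(\zeta Y):0\le\zeta\le1/\alpha,\ \mathbb E\zeta=1\}.$$
The maximizing $\zeta$ can be taken to be a function of $Y$.

## III. The P-ACF Case

### A. Main Results

Let $\mathcal T$ be the multiset $\{X_1,\dots,X_N\}$. Put $g(x,y)=4xy-x^2-y^2$ and
$$G=\frac1{N(N-1)}\sum_{p<q}g(X_p,X_q)=\bar X^2-\frac{N+1}{N-1}S^2.\tag{2}$$
Then $\mathbb EG=\kappa$, and $T_0$, $I_0$ and $G$ are functions of $\mathcal T$.

**Proposition 1.** For every unitary $\mathbf U$,
$$\mathbb E[T(\mathbf U)\mid\mathcal T]=T_0+N\delta G,\qquad \mathbb E[I(\mathbf U)\mid\mathcal T]=I_0+N\delta G.\tag{3}$$

*Proof.* Given $X_1,\dots,X_N$, the symbols are independent, with zero mean and zero pseudo-variance. The conditional mean of $|[\mathbf W\mathbf s]_n|^4$ is therefore
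$$\sum_p|w_{np}|^4X_p^2+2\sum_{p\ne q}|w_{np}|^2|w_{nq}|^2X_pX_q.$$
Given $\mathcal T$, all orderings of the energies are equally likely. Averaging over them and summing over $n$ gives
$$\frac{N-\delta}{N}\sum_pX_p^2+\frac{2\delta}{N(N-1)}\sum_{p\ne q}X_pX_q=\sum_pX_p^2+\delta G.$$
This proves the first identity. The second follows because $\|\mathbf s\|_2^4$ is a function of $\mathcal T$. ∎

The variable $G$ can be negative, and it is not monotone in $T_0$ (see Sec. V). The following inequality is the key step.

**Proposition 2.** Suppose that the constellation is a square QAM, or that
$$b\le2+\sqrt{2-\mu_4}.\tag{4}$$
Then $\mathbb E[\phi(T_0)(G-\kappa)]\ge0$ for every nondecreasing $\phi$. Condition (4) holds for PSK and for every cross QAM.

*Proof.* See Appendix A. ∎

For masks and peaks we need a Gaussian approximation that is uniform in the basis.

**Proposition 3.** Let $\mathbf A_1,\dots,\mathbf A_d$, with $d\le2N^2$, be traceless Hermitian matrices of spectral norm at most 1. Put $Q_i=N^{-1/2}\mathbf s^H\mathbf A_i\mathbf s$, and let $\mathbf Z$ be centered Gaussian with the covariance of $\mathbf Q$. For all $\mathbf t\in\mathbb R^d$ and $0<\epsilon\le1$,
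$$\mathbb P(\mathbf Q\le\mathbf t)\le\mathbb P(\mathbf Z\le\mathbf t+2\epsilon\mathbf 1)+C\epsilon^{-3}N^{-1/2}\log^{7/2}N.$$
The same holds with $\mathbf Q$ and $\mathbf Z$ exchanged.

*Proof.* See Appendix B. ∎

### B. Optimal Signaling Schemes

**Theorem 1 (Optimality of OFDM in Convex Order).** Let the constellation be a PSK, a square QAM, a cross QAM, or any constellation satisfying (4). For every $N\ge2$, every unitary $\mathbf U$ and every convex $\Phi:\mathbb R\to\mathbb R$,
$$\mathbb E\,\Phi(T(\mathbf U))\ge\mathbb E\,\Phi(T_0+N\kappa\delta).\tag{5}$$
Moreover,
$$\operatorname{Var}T(\mathbf U)\ge\operatorname{Var}T_0+N^2\delta^2\operatorname{Var}G.\tag{6}$$
Thus OFDM is the only minimizer of $\mathbb E\Phi(T)$ for every strictly increasing convex $\Phi$. It globally minimizes the VISML, and is the only minimizer unless the constellation has constant modulus.

*Proof.* Let $\Phi'$ be the right derivative of $\Phi$. Conditional Jensen, (3) and the tangent inequality give
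$$\begin{aligned}\mathbb E\Phi(T(\mathbf U))&\ge\mathbb E\Phi(T_0+N\delta G)\\&\ge\mathbb E\Phi(T_0+N\delta\kappa)+N\delta\,\mathbb E[\Phi'(T_0+N\delta\kappa)(G-\kappa)].\end{aligned}$$
The last term is nonnegative by Proposition 2, which proves (5).

Next, $\operatorname{Var}T(\mathbf U)\ge\operatorname{Var}(T_0+N\delta G)$ by (3), and $\operatorname{Cov}(T_0,G)\ge0$ by Proposition 2. This proves (6). Finally, $G=x^2$ when all energies equal $x$, so $\operatorname{Var}G>0$ whenever $a<b$. ∎

**Remark 1.** Linear $\Phi$ in (5) gives $\mathbb EI(\mathbf U)=\mathbb EI_0+N\kappa\delta$, and hence [1, Thm. 1] for these constellations. The shift in (5) is thus the difference of the means. OFDM therefore minimizes all moments and all absolute central moments of $T$ of order at least one.

For constant-modulus symbols the P-ACF of OFDM is deterministic and has no sidelobes. The optimality of OFDM in this section is then immediate and needs no symmetry, so it includes BPSK.

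**Remark 2 (Sharpness of (4)).** No larger bound on $b$ in terms of $\mu_4$ suffices. Given $1<\mu_4<2$ and $b>2+\sqrt\kappa$, take two QPSK rings with energies $b$ and $a=1-v/(b-1)>\sqrt\kappa$, weighted to have unit power. The kurtosis is $\mu_4$.

Let $\tau$ lie strictly between the two smallest values of $T_0$, and take $\mathbf U$ close to $\mathbf F_N^H$ with $\delta>0$. As the alphabet is finite, $T(\mathbf U)-N\kappa\delta<\tau$ holds exactly on the event $\mathcal E$ that all energies equal $a$. By (3),
$$\mathbb E(\tau+N\kappa\delta-T(\mathbf U))_+=\mathbb E(\tau-T_0)_+-N\delta(a^2-\kappa)\mathbb P(\mathcal E).$$
So (5) fails for every $N$.

We now remove the mainlobe.

**Theorem 2 (Optimality of OFDM for the ISL).**

(a) For square $L^2$-QAM with $L\ge4$ and every $N\ge2$, we have $\operatorname{Var}I(\mathbf U)\ge\operatorname{Var}I_0$, with equality only for OFDM.

(b) Suppose that $b\le3$, as holds for all PSK, square QAM and cross QAM. Let $N\ge3$ and $\gamma=2-(1+1/N)\mu_4>0$. Then, for every $\mathbf U$,
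$$\operatorname{CVaR}_\alpha(I(\mathbf U))\ge\operatorname{CVaR}_\alpha(I_0)\qquad\text{for all }e^{-N\gamma^2/8}\le\alpha\le1.$$

(c) Consider the property that $\mathbb E\Phi(I(\mathbf U))\ge\mathbb E\Phi(I_0)$ for all $\mathbf U$ and all nondecreasing convex $\Phi$. For 16-QAM it holds if and only if $N\ge5$. For $L^2$-QAM it fails whenever $2\le N\le L(L-2)/2$.

*Proof.* (a) See Appendix C.

(b) Put $\ell(x)=4x-2-(1+1/N)x^2$ and $\Lambda=\frac1N\sum_p\ell(X_p)$. Then $\mathbb E\Lambda=\gamma$, and $|\ell|\le2$ on $[0,3]$. By (2) and $2\bar X^2\ge4\bar X-2$, we have $(1-1/N)G\ge\Lambda$.

Let $\zeta$ be a function of $I_0$ attaining $\operatorname{CVaR}_\alpha(I_0)$. Jensen's inequality and Hoeffding's lemma give
$$\exp\big(t\,\mathbb E[\zeta(\gamma-\Lambda)]\big)\le\alpha^{-1}\mathbb Ee^{t(\gamma-\Lambda)}\le\exp\big(N\gamma^2/8+2t^2/N\big).$$
Taking $t=N\gamma/4$ yields $\mathbb E(\zeta\Lambda)\ge0$, so $\mathbb E(\zeta G)\ge0$. By (3),
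$$\operatorname{CVaR}_\alpha(I(\mathbf U))\ge\mathbb E(\zeta I(\mathbf U))\ge\mathbb E(\zeta I_0).$$

(c) For 16-QAM, $X_p\in\{0.2,1,1.8\}$, so $S^2\le0.64$. Replacing every $X_p$ by $2-X_p$ preserves the law and the value of $S^2$. Hence $\mathbb E[\bar X\mid I_0]=1$. For $N\ge5$, (2) gives $\mathbb E[G\mid I_0]\ge1-1.5\cdot0.64>0$. Thus $\mathbb E[I(\mathbf U)\mid I_0]\ge I_0$, and conditional Jensen proves the property.

For the negative statement, let $\mathcal E$ be the event that $I_0$ is maximal. Since $S^2$ is strictly convex in each energy, on $\mathcal E$ the energies are split as evenly as possible between $a$ and $b$. These two values are equiprobable. Let $N'$ be the largest odd integer not exceeding $N$. For either parity of $N$, (2) gives
$$\mathbb E[G\mid\mathcal E]=ab-\frac{(b-a)^2}{2N'}.$$
Since $b/a=(L-1)^2$, this is negative when $N'\le L(L-2)/2-1$. As $L(L-2)/2$ is even, this covers the stated range.

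Take $\tau$ strictly between the two largest values of $I_0$, and $\mathbf U$ close to $\mathbf F_N^H$ with $\delta>0$. Then $\{I(\mathbf U)>\tau\}=\mathcal E$, and (3) gives $\mathbb E(I(\mathbf U)-\tau)_+<\mathbb E(I_0-\tau)_+$. ∎

The next result is a distributional counterpart of the lag-by-lag theorem [1, Thm. 2].

**Theorem 3 (OFDM Is Asymptotically Optimal for Every Mask).** For every unitary $\mathbf U$ and all $t_1,\dots,t_{N-1}\ge0$,
$$\mathbb P_{\mathbf U}\big(|\tilde r_k|\le t_k\ \forall k\ge1\big)\le\mathbb P_{\rm OFDM}\big(|\tilde r_k|\le t_k\ \forall k\ge1\big)+CN^{-1/9}.\tag{7}$$
Taking all $t_k$ equal compares the distribution functions of the MSL.

*Proof.* We may assume that $v>0$ and that $N$ is large. We use two facts about centered Gaussian vectors in $\mathbb R^d$.

- *Anderson's inequality* [11]. Increasing the covariance in the semidefinite order cannot increase the probability of a closed symmetric convex set.
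- *Nazarov's inequality* [12]. If all coordinate variances are at least $\sigma^2$, then $\mathbb P(\mathbf Z\le\mathbf t+\epsilon\mathbf 1)-\mathbb P(\mathbf Z\le\mathbf t)\le(\epsilon/\sigma)(\sqrt{2\log d}+2)$.

Let $\mathbf Q^{\mathbf U}$ have coordinates $N^{-1/2}\operatorname{Re}(e^{j\theta}\tilde r_k)$, where $1\le k<N$ and $\theta$ runs over the $2N$ multiples of $\pi/N$. At $k=N/2$, where $\tilde r_k$ is real, use only $\theta=0,\pi$. Let $\mathbf t$ have the corresponding coordinates $t_k/\sqrt N$. A superscript $0$ denotes OFDM.

Any real linear combination of the coordinates equals $\mathbf s^H\mathbf W^H\mathbf D\mathbf W\mathbf s$, with $\mathbf D$ real, diagonal and independent of $\mathbf U$. By (1), its variance is at least $(1-\kappa)\|\mathbf D\|_F^2$, with equality for OFDM. Hence $\operatorname{Cov}\mathbf Q^{\mathbf U}\succeq\operatorname{Cov}\mathbf Q^0$. The coordinates occur in opposite pairs, so our constraints define symmetric convex sets. Every coordinate of $\mathbf Q^0$ has variance at least $v/2$.

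Put $\epsilon=N^{-1/8}$. Apply Proposition 3, Anderson's inequality, Nazarov's inequality and Proposition 3 again. Each of the following steps holds up to an additive error $CN^{-1/9}$:
$$\begin{aligned}\mathbb P(\mathbf Q^{\mathbf U}\le\mathbf t)&\le\mathbb P(\mathbf Z^{\mathbf U}\le\mathbf t+2\epsilon\mathbf 1)\le\mathbb P(\mathbf Z^0\le\mathbf t+2\epsilon\mathbf 1)\\&\le\mathbb P(\mathbf Z^0\le\mathbf t-3\epsilon\mathbf 1)\le\mathbb P(\mathbf Q^0\le\mathbf t-\epsilon\mathbf 1).\end{aligned}$$
The first event contains the mask event for $\mathbf U$. Since $|\tilde r_k|\le bN$, the maximum of $\operatorname{Re}(e^{j\theta}\tilde r_k)$ over our phases is within $C/N$ of $|\tilde r_k|$. So the last event is contained in the mask event for OFDM. ∎

**Remark 3.** The error term in (7) cannot be omitted when $a<b$ and $N$ is even. Under OFDM, the largest value of $|\tilde r_{N/2}|$ is $R=N(b-a)/2$. Let $\mathbf W$ rotate the first two coordinates through a small angle $\theta$. In $\tilde r_{N/2}$, this replaces $X_1-X_2$ by
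$$(X_1-X_2)\cos2\theta+2\operatorname{Re}(s_1s_2^*)\sin2\theta .$$
The second term is odd in $s_2$. So at least half of the probability at $R$ moves strictly below $R$, while all other blocks stay below $R$. A mask just below $R$ at this lag is met more often by the rotated basis.

## IV. The A-ACF Case

### A. Main Results

Put $\rho_k(\mathbf u)=\mathbf u^H\mathbf J_k\mathbf u$. For $1\le k<N$, (1) gives
$$\sigma_k:=\frac{\mathbb E|r_k|^2}N=1-\frac kN-\frac\kappa N\sum_p|\rho_k(\mathbf u_p)|^2,\qquad \psi_k:=\frac{\mathbb Er_k^2}N=-\frac\kappa N\sum_p\rho_k(\mathbf u_p)^2.\tag{8}$$
Define the normalized MSL by
$$M(\mathbf U)=\frac{\max_{1\le k<N}|r_k|^2}{N\log N}.$$

**Proposition 4.** Consider bases $\mathbf U_N$ with $N\to\infty$, and fix $c,\eta>0$.

(a) If $\sigma_k\ge c$ for at least $\eta N$ lags, then $\mathbb P(M(\mathbf U_N)\ge c')\to1$ for every $c'<c$.

(b) Suppose that $\max_k\sigma_k\le c+o(1)$, and that $\psi_k\to0$ uniformly outside a set of $N^{o(1)}$ lags. Then $\mathbb P(M(\mathbf U_N)\le c')\to1$ for every $c'>c$.

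*Proof.* The variable $N^{-1/2}\operatorname{Re}(e^{j\theta}r_k)$ has variance $(\sigma_k+\operatorname{Re}(e^{2j\theta}\psi_k))/2\le1$. By Proposition 3 with $\epsilon=1$, it suffices to estimate the maxima of the corresponding Gaussian variables.

(a) For each of the given lags choose $\theta$ so that the variance is $\sigma_k/2$. The matrices of these quadratic forms are Frobenius-orthogonal, so (1) bounds their covariance matrix by the identity. Each row of that matrix thus has at most $\beta^{-2}$ entries exceeding a fixed $\beta>0$. Greedy selection leaves a positive proportion of the lags, with pairwise covariances at most $\beta$.

On these lags $\mathbb E(Z_k-Z_l)^2\ge c-2\beta$. The Sudakov–Fernique comparison with independent variables gives
$$\mathbb E\max_kZ_k\ge(1-o(1))\sqrt{(c-2\beta)\log N}.$$
The maximum has variance at most 1 by the Gaussian Poincaré inequality. Choosing $\beta$ small proves (a).

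(b) Use $K$ equally spaced phases at each lag. These recover $|r_k|$ within a factor $\cos(\pi/K)$. By the union bound, with probability tending to one, the Gaussian maximum is at most $\sqrt{(c+o(1))\log N}$ on the ordinary lags and $o(\sqrt{\log N})$ on the exceptional ones. Choosing $K$ large proves (b). ∎

The next bound follows from the exact single-lag optimum in [3]. We include a direct proof, in the spirit of László's bound for normal approximation [13].

**Lemma 1.** If $q\ge2$ is an integer and $N/q\le k<N$, then
$$\sum_p|\rho_k(\mathbf u_p)|^2\le(1-1/q)(N-k).$$

*Proof.* Call the left side $E$. The matrix $\mathbf B=\sum_p\rho_k(\mathbf u_p)\mathbf u_p\mathbf u_p^H$ is normal, and $E=\|\mathbf B\|_F^2=\operatorname{tr}(\mathbf B^H\mathbf J_k)$.

Label each index $t=0,\dots,N-1$ by $\ell(t)=\lfloor t/k\rfloor\le q-1$. Corresponding rows and columns of a normal matrix have equal norms, so
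$$\sum_{t,t'}(\ell(t')-\ell(t))|B_{tt'}|^2=0.$$
Let $E_1=\sum_t|B_{t,t+k}|^2$. The coefficient above equals 1 on these entries and is at least $1-q$ elsewhere. Hence $E_1\le(q-1)(E-E_1)$. By Cauchy–Schwarz, $E^2\le(N-k)E_1\le(N-k)(1-1/q)E$. ∎

### B. Optimal Signaling Schemes

**Theorem 4 (When OFDM Minimizes the Aperiodic MSL).** As $N\to\infty$, $M(\mathbf F_N^H)$ converges in probability to
$$c_\star=\begin{cases}1/(8-4\mu_4),&\mu_4<3/2,\\ \mu_4-1,&\mu_4\ge3/2.\end{cases}$$

(a) If $\mu_4\ge3/2$ or $1/(3-2\mu_4)$ is an integer, then $\mathbb P(M(\mathbf U_N)\ge c)\to1$ for every sequence of bases and every $c<c_\star$.

(b) Otherwise there are bases $\mathbf U_N$ and a constant $c<c_\star$ with $\mathbb P(M(\mathbf U_N)\le c)\to1$.

PSK falls under (a). Every square QAM with at least 16 points falls under (b).

*Proof.* For OFDM, $\psi_k=0$ unless $2k=N$, and $\sigma_k=f(k/N)$, where
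$$f(\tau)=1-\tau-\kappa(1-\tau)^2.$$
The maximum of $f$ on $[0,1]$ is $c_\star$, so Proposition 4 gives the convergence.

Every basis satisfies $\sum_p|\rho_k(\mathbf u_p)|^2\le\|\mathbf J_k\|_F^2=N-k$. Hence $\sigma_k\ge(1-\kappa)(1-k/N)$. For $\mu_4\ge3/2$, Proposition 4(a) applied to the lags $k\le\eta N$, with $\eta$ small, proves (a).

For $\mu_4<3/2$, the maximizer of $f$ is $\tau_\star=1-1/(2\kappa)$, and
$$1/\tau_\star=1+1/(3-2\mu_4).$$
If this is an integer $q$, Lemma 1 gives $\sigma_k\ge(1-k/N)/2$ for $k\ge N/q$. This bound tends to $c_\star$ as $k/N$ decreases to $1/q$, so Proposition 4(a) applies again. The construction for (b) is in Appendix D.

For PSK, $1/(3-2\mu_4)=1$. For $L^2$-QAM it equals $5-60/(L^2+11)$, which is not an integer for even $L\ge4$. ∎

Finally, consider the aperiodic VISML, which is the variance of $T_A=\sum_{|k|<N}|r_k|^2$.

**Proposition 5.** (a) For 8-PSK and $N=2$, SC has a smaller aperiodic VISML than every OFDM basis.

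(b) For every square QAM and every $N\ge9$, $\mathbf F_N^H$ is not a local minimizer of the aperiodic VISML.

*Proof.* (a) Under SC, $T_A=6$ is constant. Under OFDM, $T_A=4+2\sin^2\theta$ with $\theta$ uniform on a coset of $(\pi/4)\mathbb Z$, which is not constant.

(b) Multiply column $p$ of $\mathbf F_N^H$ by $e^{j\theta_p}$. This leaves $\mathbb ET_A$ unchanged. By Assumption 2, the only monomials of $T_A^2$ whose means depend on the phases are $s_p^4s_q^{*4}$ with $p\ne q$. For square QAM, $\mathbb Es^4=-\kappa$. Therefore
$$\operatorname{Var}T_A=\text{const}+\Psi(\boldsymbol\theta),\qquad\Psi(\boldsymbol\theta)=\kappa^2\sum_{p\ne q}c_{p-q}^2e^{4j(\theta_p-\theta_q)},$$
where $c_{p-q}$ is the coefficient of $s_p^2s_q^{*2}$ in $T_A$ at $\boldsymbol\theta=\mathbf 0$. Since $T_A$ is the squared norm of the linear convolution $\mathbf x*\mathbf x$,
$$c_d=\frac1{N^2}\sum_{|m|<N}(N-|m|)^2e^{j2\pi d(m-1)/N}=\frac{e^{-j2\pi d/N}}{N\sin^2(\pi d/N)}.$$
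Use $\cos4x=1-8\sin^2x+8\sin^4x$ and the classical sums
$$\sum_{d=1}^{N-1}\csc^2\frac{\pi d}N=\frac{N^2-1}3,\qquad\sum_{d=1}^{N-1}\csc^4\frac{\pi d}N=\frac{(N^2-1)(N^2+11)}{45}.$$
They give
$$\Psi(\mathbf 0)=\frac{\kappa^2(N-1)}{45N}\big[(N+1)(N^2-109)+360\big],$$
which is positive for $N\ge9$. The Laplacian of $\Psi$ equals $-32\Psi$, so it is negative at $\mathbf 0$. ∎

The improving bases in (b) are themselves OFDM bases. Thus the subcarrier phases, which do not affect any average sidelobe, do affect the aperiodic variance.

## V. Numerical Examples

The table lists exact values for 16-QAM and $N=2$, where $\kappa=0.68$. Its last column is $\mathbb E[(G-\kappa)\mathbb 1\{T_0\ge t\}]$, with $t$ the value of $T_0$ in that row.

| $\mathcal T$ | Probability | $T_0$ | $I_0$ | $G$ | Tail sum |
|---|---|---|---|---|---|
| {0.2, 0.2} | 1/16 | 0.16 | 0 | 0.04 | 0 |
| {0.2, 1} | 4/16 | 2.08 | 0.64 | −0.12 | 0.04 |
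| {1, 1} | 4/16 | 4 | 0 | 1 | 0.24 |
| {0.2, 1.8} | 2/16 | 6.56 | 2.56 | −0.92 | 0.16 |
| {1, 1.8} | 4/16 | 8.48 | 0.64 | 1.48 | 0.36 |
| {1.8, 1.8} | 1/16 | 12.96 | 0 | 3.24 | 0.16 |

Although $G$ changes sign four times, every tail sum is nonnegative, as Proposition 2 requires. The negative value of $G$ at the largest $I_0$ is the obstruction in Theorem 2(c). For long blocks such obstructions are confined to very rare events: with $N=1024$ and any square QAM, Theorem 2(b) covers all $\alpha\ge2\times10^{-20}$.

## VI. Conclusions

The optimality of CP-OFDM under QAM/PSK extends from the mean to a convex order, which proves the periodic VISML conjecture. Asymptotically, it also extends to every sidelobe mask. Without CP, optimality of the average implies optimality of neither the peak nor the variance.

Two questions are not settled here. One is the property in Theorem 2(c) when $L\ge6$ and $N>L(L-2)/2$. The other is whether OFDM with suitable subcarrier phases minimizes the aperiodic VISML for large $N$.

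## Appendix A: Proof of Proposition 2

*1) Reduction to a one-variable sign condition.* Put
$$f(x)=(x-1)^2-v,\qquad h(x)=2(x-1)-f(x).$$
Both have mean zero at $X_p$. For any function $d$ with $\mathbb Ed(X_p)=0$, define
$$K(x,y)=x\,h(y)+f(x)\,(y-1-d(y))+d(x)f(y).$$
Then $\mathbb EK(x,X_p)=0$ for every $x$, and
$$K(x,y)+K(y,x)=h(x)+h(y)+4(x-1)(y-1)=g(x,y)-2\kappa.$$
Since $T_0$ is symmetric in the energies,
$$\mathbb E[\phi(T_0)(G-\kappa)]=\mathbb E[\phi(T_0)K(X_1,X_2)].\tag{9}$$

Suppose that, for every $x\in[0,b]$, the set $\{y\in[0,b]:K(x,y)<0\}$ is an initial interval, possibly empty. Fix all energies except $X_2$. Then $\phi(T_0)$ is nondecreasing in $X_2$, so there is a constant $c$ with $(\phi(T_0)-c)K(X_1,X_2)\ge0$. Since $K(X_1,\cdot)$ has mean zero, (9) is nonnegative. It remains to choose $d$ so that this sign condition holds.

*2) Constellations satisfying (4).* Take $d=0$. Then $K(x,\cdot)$ is concave for $x\ge0$. At $y_\star=2+\sqrt\kappa$ we have $h(y_\star)=2v$, and $v=1-\kappa$ gives
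$$K(x,y_\star)=(1+\sqrt\kappa)(x-\sqrt\kappa)^2\ge0.$$
Since $b\le y_\star$, the sign condition follows.

PSK satisfies (4) trivially. Square $L^2$-QAM has
$$b=\frac{3(L-1)}{L+1},\qquad v=\frac25\Big(1-\frac3{L^2-1}\Big).\tag{10}$$
For $L\le24$ this gives $b\le2.76<2+\sqrt{0.6}$, so (4) holds.

Before normalization, cross $32n^2$-QAM consists of the points with odd coordinates in $[-6n,6n]^2$, with four corner squares of side $2n$ removed. Its mean energy is $(62n^2-2)/3\ge20n^2$ and its peak energy is $52n^2-20n+2$. Hence $b<2.52$. By convexity on each $2\times2$ cell, its fourth moment is at most that of the uniform law on the cross, which is below $578n^4$. Thus $\mu_4<1.45$, and (4) holds.

*3) Square QAM with $L\ge26$.* Here $b<3$ and $0.39\le v\le0.4$. Take
$$d(y)=\tfrac32\,\mathbb 1\{y>8/3\}-\epsilon,\qquad\epsilon=\tfrac32\,\mathbb P(X_p>8/3).$$
If a point has normalized energy above $8/3$, each of its odd integer coordinates $i$ satisfies
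$$i^2>\tfrac{16}9(L^2-1)-(L-1)^2>(0.88L+1)^2.$$
Fewer than $0.06L$ of the $L/2$ positive levels do so. Hence $\epsilon<\frac32(0.12)^2<0.022$.

On each of $[0,8/3]$ and $(8/3,3]$, the function $K(x,\cdot)$ is a quadratic with leading coefficient $d(x)-x\le0$. It therefore suffices to show that $K\ge0$ at $y=8/3$, in the limit $y\downarrow8/3$, and at $y=3$.

At these points $f(y)>0$. Using $f(x)\ge-v$ and $d(x)\ge-\epsilon$, we obtain
$$K(x,y)\ge x\,h(y)+zf(x)-\epsilon(y-1)^2,\qquad z=y-1-\tfrac32\mathbb 1\{y>8/3\}.$$
The subtracted term is below $0.09$. Completing the square gives $xh+zf(x)\ge h-h^2/(4z)-zv$. The three cases are as follows.

- At $y=8/3$, $(h,z)=(v+5/9,\,5/3)$, and this lower bound exceeds $0.14$.
- At $y=3$, $(h,z)=(v,\,1/2)$, and it equals $v(1-v)/2>0.11$.
- As $y\downarrow8/3$, $(h,z)=(v+5/9,\,1/6)$. Here $xh+zf(x)$ increases on $x\ge0$, so it is at least $(1-v)/6\ge0.1$.

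In each case $K>0$. ∎

## Appendix B: Proof of Proposition 3

*1) An integration-by-parts identity.* Write $\mathbf A_i=\mathbf D_i+\mathbf B_i$, where $\mathbf D_i$ is the diagonal part. Put
$$R_i=N^{-1/2}\big(\mathbf s^H\mathbf D_i\mathbf s+\tfrac12\mathbf s^H\mathbf B_i\mathbf s\big).$$
Let $\mathbb E_p$ average over $s_p$, and let $\Delta_p$ denote the increment when $s_p$ is replaced by an independent copy $s_p'$. Since $Q_i=\sum_p(R_i-\mathbb E_pR_i)$, every function $F$ of $\mathbf s$ satisfies
$$\mathbb E(Q_iF)=\tfrac12\sum_p\mathbb E(\Delta_pR_i\,\Delta_pF).\tag{11}$$
Define $\Gamma_{il}=\frac12\sum_p\mathbb E[\Delta_pR_i\,\Delta_pQ_l\mid\mathbf s]$. By (11), $\mathbb E\Gamma_{il}=\operatorname{Cov}(Q_i,Q_l)$.

*2) Two error estimates.* The variable $h_{ip}=[\mathbf B_i\mathbf s]_p$ does not depend on $s_p$, and
$$\sqrt N\,\Delta_pQ_i=[\mathbf D_i]_{pp}(|s_p'|^2-|s_p|^2)+2\operatorname{Re}\big((s_p'-s_p)^*h_{ip}\big).$$
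For $R_i$ the factor 2 becomes 1. The rows of $\mathbf B_i$ have norm at most 1, so Hoeffding's inequality gives $\|h_{ip}\|_{L^r}\le C\sqrt r$ for $r\ge2$. Taking $r=3+\log N$, for which $d^{2/r}\le C$, we get
$$\sum_p\mathbb E\big(\|\Delta_p\mathbf R\|_\infty\|\Delta_p\mathbf Q\|_\infty^2\big)\le CN^{-1/2}\log^{3/2}N.\tag{12}$$

Next, $N\Gamma_{il}=\sum_pP_p$. Here $P_p$ is a polynomial of degree at most two in the real and imaginary parts of $h_{ip}$ and $h_{lp}$, with bounded coefficients depending only on $s_p$. Put $\eta_p=1+|h_{ip}|+|h_{lp}|$.

Resampling $s_q$ changes $P_q$ by at most $C\eta_q^2$. By Taylor's formula, it changes the sum of the other terms by at most
$$C\big(|[\mathbf B_i^T\mathbf c]_q|+|[\mathbf B_l^T\mathbf c']_q|+1\big).$$
Here $c_p$ and $c_p'$ are the Wirtinger derivatives of $P_p$ in $h_{ip}$ and $h_{lp}$. They are $O(\eta_p)$ and do not depend on $q$. The term 1 bounds the quadratic remainder, because the columns of $\mathbf B_i$ and $\mathbf B_l$ have norm at most 1. Both matrices have spectral norm at most 2, so
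$$\sum_q(\Delta_qN\Gamma_{il})^2\le C\sum_p\eta_p^4 .$$

The moment form of the Efron–Stein inequality [14] states that, for $r\ge2$,
$$\|F-\mathbb EF\|_{L^r}\le C\sqrt r\,\Big\|\sum_q\mathbb E[(\Delta_qF)^2\mid\mathbf s]\Big\|_{L^{r/2}}^{1/2}.$$
For $F=N\Gamma_{il}$ the right side is at most $Cr^{3/2}\sqrt N$. With the same $r$ as before,
$$\mathbb E\max_{i,l}|\Gamma_{il}-\mathbb E\Gamma_{il}|\le CN^{-1/2}\log^{3/2}N.\tag{13}$$

*3) Smoothing and interpolation.* Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Following [8], put $\beta=\log(2N^2)/\epsilon$ and
$$f(\mathbf z)=\chi\Big(\frac1{\beta\epsilon}\log\sum_ie^{\beta(z_i-t_i)}\Big).$$
Then $\mathbb 1\{\mathbf z\le\mathbf t\}\le f(\mathbf z)\le\mathbb 1\{\mathbf z\le\mathbf t+2\epsilon\mathbf 1\}$. For $m=2,3$, the absolute values of all $m$th partial derivatives of $f$ sum to at most $C\epsilon^{-m}\log^{m-1}N$.

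Take $\mathbf Z$ independent of the symbols, and put $\mathbf Y_u=\sqrt u\,\mathbf Q+\sqrt{1-u}\,\mathbf Z$. Then
$$\frac d{du}\mathbb Ef(\mathbf Y_u)=\frac12\sum_i\mathbb E\Big[\partial_if(\mathbf Y_u)\Big(\frac{Q_i}{\sqrt u}-\frac{Z_i}{\sqrt{1-u}}\Big)\Big].$$
Apply (11) and Taylor's formula to the $Q_i$ terms, and Gaussian integration by parts to the $Z_i$ terms. The result is
$$\tfrac12\sum_{i,l}\mathbb E\big[(\Gamma_{il}-\mathbb E\Gamma_{il})\,\partial_{il}f(\mathbf Y_u)\big],$$
plus a remainder of size at most $C\epsilon^{-3}\log^2N$ times the left side of (12). Integrating over $u$ and using (12) and (13) gives
$$|\mathbb Ef(\mathbf Q)-\mathbb Ef(\mathbf Z)|\le C\epsilon^{-3}N^{-1/2}\log^{7/2}N.$$
Both assertions follow. ∎

## Appendix C: Proof of Theorem 2(a)

*1) Moments of square QAM.* Put $\xi_p=X_p-1$, $m=\mathbb E\xi_p^3$, $\nu=\operatorname{Var}(\xi_p^2)$ and $t=1/(L^2-1)\le1/15$. We have $X_p=(Y+Y')/2$, where $Y=2(\operatorname{Re}s_p)^2\in[0,3]$ and $Y'$ is an independent copy of $Y$. The power sums of the odd integers give
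$$\mathbb EY^2=\tfrac35(3-4t),\qquad\mathbb EY^3=\tfrac97(3-12t+16t^2).$$
Hence $v=\frac25(1-3t)\ge0.32$ and $m=\frac27v(1-15t)\ge0$. In particular, $m+v-3v^2=\frac3{35}v(1-8t)\ge0$.

On $[-1,2]$ we have $z^4\le z^3+2z^2$. So $\mathbb E(Y-1)^4\le4m+4v$, which gives $\nu\le(m+v+v^2)/2$. Consequently
$$m+v-v^2\ge2v^2,\qquad8v^2+4m-2\nu\ge0,\qquad4v-\nu>0.\tag{14}$$

*2) An orthogonal decomposition.* Put
$$\mathbf H^{(i)}=\mathbf W^H\operatorname{diag}(|w_{1i}|^2,\dots,|w_{Ni}|^2)\mathbf W,\qquad\omega_i=\sum_n|w_{ni}|^4.$$
Let $\alpha_i=\omega_i-1/N\ge0$ and $\beta_i=1-\omega_i\ge0$. Then
$$\operatorname{tr}\mathbf H^{(i)}=1,\qquad\|\mathbf H^{(i)}\|_F^2=H^{(i)}_{ii}=\omega_i,\qquad H^{(i)}_{pp}=H^{(p)}_{ii}.\tag{15}$$

Group the monomials of $I(\mathbf U)/N=\|\mathbf W\mathbf s\|_4^4-\|\mathbf s\|_2^4/N$ by their character under independent quarter turns of the symbols. Different groups are orthogonal in $L^2$. Up to a constant, the invariant group is
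$$\sum_i(\alpha_i\xi_i^2+2\beta_i\xi_i)+\sum_{i<p}\big(4H^{(i)}_{pp}-2/N\big)\xi_i\xi_p.$$
By (15), its variance is
$$\sum_i\Big[\nu\alpha_i^2+4m\alpha_i\beta_i+4v\beta_i^2+8v^2\sum_{p\ne i}(H^{(i)}_{pp})^2-\frac{8v^2\beta_i}N+\frac{2v^2(N-1)}{N^2}\Big].\tag{16}$$

For each ordered pair $p\ne q$, the group containing $s_ps_q^*$ is
$$Y_{pq}=s_ps_q^*\Big(2H^{(p)}_{qp}X_p+2H^{(q)}_{qp}X_q+4\sum_{i\ne p,q}H^{(i)}_{qp}X_i\Big).$$
Weighting the law by $X_pX_q$ gives another product probability law. Under it, $X_p$ and $X_q$ have variance $m+v-v^2$, and the other energies have variance $v$. The second moment of the bracket is at least its variance, so (14) gives
$$\mathbb E|Y_{pq}|^2\ge8v^2\sum_i|H^{(i)}_{qp}|^2.\tag{17}$$

*3) Summation.* Add (16) and (17) over all $p\ne q$, and discard the remaining groups. By (15), the entries of $\mathbf H^{(i)}$ other than $(i,i)$ have total squared modulus $\omega_i\beta_i$. Thus
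$$\frac{\operatorname{Var}I(\mathbf U)}{N^2}\ge\sum_i\Big[\nu\alpha_i^2+(8v^2+4m)\alpha_i\beta_i+4v\beta_i^2+\frac{2v^2(N-1)}{N^2}\Big].$$
For OFDM only the invariant group is present, and equality holds with every $\beta_i=0$. Since $\alpha_i+\beta_i=1-1/N$ for every basis, subtraction gives
$$\frac{\operatorname{Var}I(\mathbf U)-\operatorname{Var}I_0}{N^2}\ge\sum_i\big[(8v^2+4m-2\nu)\alpha_i\beta_i+(4v-\nu)\beta_i^2\big].$$
By (14) this is nonnegative, and it is positive unless $\delta=\sum_i\beta_i=0$. ∎

## Appendix D: Proof of Theorem 4(b)

We replace a narrow band of subcarriers by vectors that lower $\sigma_k$ near its maximum.

*1) An auxiliary basis.* Put
$$q=\lfloor1/\tau_\star\rfloor\ge2,\qquad k_0=\lfloor\tau_\star N\rfloor,\qquad\ell_1=N-qk_0,\qquad\ell_2=k_0-\ell_1.$$
Since $1/\tau_\star$ is not an integer, $\ell_1/N$ and $\ell_2/N$ have positive limits.

Let $(n,\ell,t_0)$ be either $(q+1,\ell_1,0)$ or $(q,\ell_2,\ell_1)$. For integers $0\le\alpha<n$ and $0\le\beta<\ell$, define a vector with entries
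$$(n\ell)^{-1/2}e^{j2\pi(\alpha m/n+\beta i/\ell)}\quad\text{at }t=mk_0+t_0+i,\qquad0\le m<n,\quad0\le i<\ell,$$
and zeros elsewhere. Assign it the frequency $\theta=\beta/\ell$. These vectors form an orthonormal basis $\mathcal B$. It is the chain basis of [3] followed by a DFT across chains of equal length, which localizes it in frequency.

On $\mathcal B$, the quantity $|\rho_{k_0}|=1-1/n$ takes two values, each with positive limiting proportion. Its mean is $1-k_0/N$. Its mean square therefore tends to $(1-\tau_\star)^2+2\lambda$ for some $\lambda>0$.

Every vector of $\mathcal B$, and every OFDM column, has the form $e^{j2\pi\theta t}\varphi(t)$. Here $\varphi$ is constant on each of $O(1)$ intervals and $|\varphi|\le C/\sqrt N$. Hence $e^{-j2\pi\theta k}\rho_k$ changes by at most $C/N$ between consecutive lags.

*2) Splicing.* Fix $0<\epsilon<1$. Take the vectors of $\mathcal B$ with frequency in $[0,\epsilon)$ and the OFDM columns with frequency in $[\epsilon,1)$. There are at least $N$ and at most $N+O(1)$ of them. Discard any excess, and call the resulting matrix $\mathbf Y=[\mathbf y_1,\dots,\mathbf y_N]$.

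Write $\langle x\rangle$ for the distance from $x$ to the integers. Columns from the same family are orthogonal. For columns from different families, summing geometric series gives
$$|\mathbf y_p^H\mathbf y_{p'}|\le\frac C{1+N\langle\theta_p-\theta_{p'}\rangle}.$$
Only $O(i+1)$ such pairs have $i\le N\langle\theta_p-\theta_{p'}\rangle<i+1$. Thus $\|\mathbf Y^H\mathbf Y-\mathbf I\|_F^2=O(\log N)$.

Let $\mathbf U_N$ be a unitary polar factor of $\mathbf Y$. Since $|x-1|\le|x^2-1|$ for each singular value $x$, we have $\|\mathbf U_N-\mathbf Y\|_F^2=O(\log N)$. By Cauchy–Schwarz, replacing $\mathbf u_p$ by $\mathbf y_p$ in (8) changes $\sigma_k$ and $\psi_k$ by $o(1)$, uniformly in $k$.

*3) The variances.* The two kinds of vectors selected from $\mathcal B$ occur in the same limiting proportions as in $\mathcal B$. By the lag-to-lag bound in step 1, there is $\eta\in(0,1)$, independent of $\epsilon$, with the following property. For $|k/N-\tau_\star|\le\eta$, the mean of $|\rho_k|^2$ over these vectors is at least $(1-k/N)^2+\lambda-o(1)$. At such lags,
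$$\sigma_k\le c_\star-\kappa\epsilon\lambda+o(1).$$
At all other lags, the identity $f(\tau)=c_\star-\kappa(\tau-\tau_\star)^2$ gives
$$\sigma_k\le c_\star-\kappa\eta^2+\kappa\epsilon+o(1).$$
With $\epsilon=\eta^2/2$, we obtain $\limsup_N\max_k\sigma_k<c_\star$.

*4) The pseudo-variances.* Summation by parts, with the same lag-to-lag bound, gives
$$\Big|\sum_k\rho_k(\mathbf y_p)^2\,\rho_k(\mathbf y_{p'})^{*2}\Big|\le\frac{CN}{1+N\langle2\theta_p-2\theta_{p'}\rangle}.$$
Each arc of length $1/N$ contains $O(1)$ of the points $2\theta_p$. Summing over $p$ and $p'$ yields
$$\sum_k\Big|\frac1N\sum_p\rho_k(\mathbf y_p)^2\Big|^2=O(\log N).$$
So the inner average exceeds $1/\log N$ in modulus at only $O(\log^3N)$ lags. Outside these lags $\psi_k\to0$ uniformly, and Proposition 4(b) completes the proof. ∎
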